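# A short proof of the long time asymptotics of the modified Korteweg–de Vries equation with step-like initial data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grava and Minakov determined the large time behaviour of the focusing MKdV equation for data that tend to constants $c_\pm$ as $x\to\pm\infty$, with $c_->c_+\ge0$. We give a short proof of their theorem, with all phase shifts and error bounds. The inverse problem is written as a condition on one entire matrix function, which we approximate by the same formula in every region of the $(x,t)$ plane. No theta function or genus two curve appears. For a breather trapped in the dispersive shock wave, the error improves from $o(1)$ to $O(t^{-1})$.

## 1. Introduction

This paper concerns the focusing modified Korteweg–de Vries (MKdV) equation with step-like data,

$$q_t+6q^2q_x+q_{xxx}=0,\qquad q(x,0)=q_0(x)\to c_\pm\ \ (x\to\pm\infty),\qquad c_->c_+\ge0.\tag{1.1}$$

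Gurevich and Pitaevskii [GP] predicted, for KdV, that a step generates an expanding zone of modulated oscillations, called a dispersive shock wave. Rigorous results rest on the steepest descent method for Riemann–Hilbert (RH) problems [DZ] and on the $g$-function [DVZ]. For (1.1) with a pure step, Kotlyarov and Minakov found an elliptic wave when $c_+=0$ [KM1] and a genus two theta function when $c_+>0$ [KM2]. Grava and Minakov [GM] admitted general data, with solitons and breathers, and reduced the genus two expression to a travelling wave. We know of no other proof of their theorem. Related later work treats a soliton crossing a modulated elliptic wave [GGJMM] and the genus two form of travelling waves [LS].

Three families of exact solutions enter the statement. For $c\ge0$ and $\operatorname{Im}\kappa>0$, put

$$\chi=\chi_1+i\chi_2=\sqrt{\kappa^2+c^2}\quad(\chi_2>0),\qquad V=6c^2+4\chi_2^2-12\chi_1^2,\qquad Z=x-Vt.\tag{1.2}$$

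For $\kappa\in i(c,\infty)$ and real $\nu\neq0$, the soliton is

$$q_{\rm sol}(x,t;c,\kappa,\nu)=c-\frac{2\operatorname{sgn}(\nu)\chi_2^2}{|\kappa|\cosh(2\chi_2Z+x_*)-\operatorname{sgn}(\nu)c},\qquad x_*=\log\frac{2\chi_2^2}{|\nu||\kappa|}.\tag{1.3}$$

For $\operatorname{Re}\kappa>0$ and complex $\nu\ne0$, the breather is

$$q_{\rm br}(x,t;c,\kappa,\nu)=c+2\partial_x\arctan\frac{|\chi|\cos\varphi+\frac{c\chi_1^2}{2|\chi|^2\chi_2}\rho}{\frac{|\chi|^2}{\rho}+\frac{\chi_1^2(|\chi|^2-c^2)}{4|\chi|^2\chi_2^2}\rho+c\sin(\varphi-\arg\chi)},\tag{1.4}$$

where $\rho=|\nu|e^{-2\chi_2Z}$ and $\varphi=2\chi_1(Z-8|\chi|^2t)+\arg(i\nu)-\arg\chi$.

For $c_+<d<c_-$, put $\ell=\sqrt{c_-^2-c_+^2}$, $m^2=(d^2-c_+^2)/\ell^2$ and $\mathcal V=2(c_+^2+d^2+c_-^2)$. The periodic wave is

$$q_{\rm per}(x,t;c_+,d,c_-,x_0)=-c_+-d-c_-+\frac{2(c_-+d)(c_-+c_+)}{c_-+d-(d-c_+)\operatorname{cn}^2(\ell(x-\mathcal Vt)+x_0\,|\,m)}.\tag{1.5}$$

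Write $v=x/t$, $v_-=12c_+^2-6c_-^2$ and $v_+=4c_-^2+2c_+^2$. For $v_-<v<v_+$, the parameter $d$ is the solution (Lemma 4.1) of the Whitham equation

$$v=\mathcal V+\frac{4(d^2-c_+^2)(d^2-c_-^2)}{d^2-b_0},\qquad b_0=c_-^2-\ell^2\frac EK.\tag{1.6}$$

Here $K$ and $E$ are the complete elliptic integrals of modulus $m$.

The hypotheses are those of [GM].

**Assumption 1.1.** The function $q_0$ is real and locally of bounded variation, $\int x^2|dq_0|<\infty$, and $\int_{\mathbb R^\pm}e^{2\sigma|x|}|q_0-c_\pm|\,dx<\infty$ for some $\sigma>\ell$.

Let $a(k)$ be the inverse transmission coefficient (Section 2). Its zeros in the upper half-plane $\mathbb C_+$ are $\kappa_j$ and $-\bar\kappa_j$, where $\operatorname{Re}\kappa_j\ge0$ and $1\le j\le N$. They have norming constants $\nu_j$ and $\bar\nu_j$, and a common speed $V_j$ (Section 4.1).

**Assumption 1.2.** The zeros of $a$ are simple and not real, and $V_1>\dots>V_N$. The function $(k-ic_-)^{1/4}a$ has a nonzero limit at $ic_-$. If $c_+>0$, then $(k-ic_+)^{1/4}a$ has nonzero limits at $ic_+$ from both sides.

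Let $\Sigma=\mathbb R\cup[-ic_-,ic_-]$. The map $z=k^2$ identifies $\mathbb C_+\setminus\Sigma$ with $\mathbb C\setminus[-c_-^2,\infty)$. We write $f_\pm$ for boundary values from $\pm\operatorname{Im}z>0$. On the imaginary $k$-axis these are the limits from $\pm\operatorname{Re}k>0$.

Each of the three regions has a root $R$ and an interval $L$ of the $z$-axis:

| Region | $R^2$ | $L$ |
|---|---|---|
| (a) $v\ge v_+$ | $z+c_+^2$ | empty |
| (b) $v_-<v<v_+$ | $(z+c_+^2)(z+d^2)(z+c_-^2)$ | $[-c_-^2,z_0]$, with $z_0=-d^2$ |
| (c) $v\le v_-$ | $z+c_-^2$ | $[-c_-^2,z_0]$, with $z_0=-c_-^2/2-v/12$ |

The root is odd in $k$ and asymptotic to $k$ or $k^3$. Let $\mathcal S=\{z\in\mathbb R:R^2\ge0\}$.

Fix a small $\delta>0$ with $V_j-V_{j+1}>4\delta$. Call a zero of $a$ *fast* if its speed exceeds $v+\delta$, *slow* if its speed is less than $v-\delta$, and *resonant* otherwise. Define

$$\widetilde T=\prod_{\kappa\text{ fast}}\frac{k-\bar\kappa}{k-\kappa},\qquad h=-\log|\widetilde T|^2-\mathbf 1_L\log|a|^2,\qquad H=\frac{R}{2\pi i}\int_{\mathcal S}\frac{h(s)\,ds}{R_+(s)(s-z)}.\tag{1.7}$$

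In regions (a) and (c), put $T=\widetilde Te^H$. In region (b), with $p$ as in (3.1), put

$$y_0=\frac1{2\pi}\int_{\mathcal S}\frac{h(s)\,ds}{R_+(s)},\qquad x_0=K+\ell y_0,\qquad T=\widetilde Te^{H-iy_0p}.\tag{1.8}$$

Finally, let $\hat\nu_j=\nu_j/T(\kappa_j)^2$. As in [GM], the solution of (1.1) means the one given by inverse scattering (Proposition 2.3).

**Theorem 1.3.** *Let Assumptions 1.1 and 1.2 hold, and let $\delta_1>0$. The following estimates hold as $t\to\infty$, uniformly in $v$.*

*(a) If $v>v_++\delta_1$, then $q=c_++O(e^{-Ct})$ for some $C>0$ when no zero is resonant. When $\kappa_j$ is resonant, the leading term is $q_{\rm sol}(x,t;c_+,\kappa_j,\hat\nu_j)$ if $\operatorname{Re}\kappa_j=0$, and $q_{\rm br}(x,t;c_+,\kappa_j,\hat\nu_j)$ otherwise, with the same error.*

*(b) If $v_-+\delta_1<v<v_+-\delta_1$, then $q=q_{\rm per}(x,t;c_+,d,c_-,x_0)+O(t^{-1})$ when no zero is resonant. When $\kappa_j$ is resonant, $q=q_{\rm be}+O(t^{-1})$, where $q_{\rm be}$ is the breather on this wave defined in Section 3.2.*

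*(c) If $v<v_--\delta_1$ and $|v+6c_-^2|>\delta_1$, then $q=c_-+O(t^{-1/2})$ when no zero is resonant. When $\kappa_j$ is resonant, $q=q_{\rm br}(x,t;c_-,\kappa_j,\hat\nu_j)+O(t^{-1/2})$.*

**Remark 1.4.** This is the main theorem of [GM], where the second error in (b) is $o(1)$. The substitution $s\mapsto s^2$ turns (1.7) and (1.8) into their integrals, and their $\Delta$ equals $-\pi\ell y_0/K$. We have corrected some misprints in the arXiv statement:

- The soliton phase contains a factor 2, as in their Section 5.2.
- The product in $\Delta$ runs over all faster zeros.
- The parameters of $q_{\rm per}$ are in increasing order.
- Their $d_0$ is real, and their $\theta_1$ is $\arg(i\nu)$.

Our proof is still a steepest descent argument, with the same $g$-functions and special functions. It differs from [GM] in three ways.

First, the unknown is an entire matrix, and we approximate it directly by $YF^{-1}$. Here $Y$ is explicit and the columns of $F$ are Jost vectors. This formula replaces four chains of contour deformations and the identities for the reflection coefficient on which they rest.

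Second, the model problem in region (b) is solved by the linear differential equation attached to the travelling wave. This replaces the theta functions and the reduction from genus two.

Third, a unitarity argument adds a soliton or breather to any background, with uniform bounds.

Several ingredients are borrowed. The entire matrix appears in the factorisation of Segal and Wilson [SW] and in the transform of Bilman and Miller [BM]. Switching triangularity at poles, and using both left and right scattering data, follow [GT]. The stationary Lax equation is Novikov's [N], and dressing is due to Zakharov and Shabat [ZS]. Floquet solutions are used to build RH problems in [MN], and a different theta-free outer model is given in [KuM]. The local models come from [DKMVZ] and [I], and a local model with variable index is used in [K]. No result of [GM] is used.

Section 2 sets up the scattering problem, and Section 3 solves the model problems. Section 4 gives the common construction and proves (a). Section 5 proves (b) and (c).

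## 2. Preliminaries

### 2.1. Lax pair and Jost solutions

Let $\sigma_1,\sigma_3$ be the Pauli matrices, and let $J=\sigma_3\sigma_1$. The MKdV equation is the compatibility condition of

$$\begin{aligned}\Phi_x&=A(q)\Phi,\qquad A(q)=-ik\sigma_3+qJ,\\ \Phi_t&=\big((4k^2-2q^2)A(q)+2ikq_x\sigma_1-q_{xx}J\big)\Phi.\end{aligned}\tag{2.1}$$

Call a matrix function *symmetric* if $F(k)=\overline{F(-\bar k)}=J^{-1}F(-k)J$. If also $\det F=1$, then

$$F(\bar k)^*=F(k)^{-1}.\tag{2.2}$$

For $c\ge0$, put

$$\lambda_c=\sqrt{k^2+c^2},\qquad \gamma_c=\Big(\frac{k-ic}{k+ic}\Big)^{1/4},\qquad P_c=e^{\sigma_1\log\gamma_c}.$$

These functions are analytic off $[-ic,ic]$, with $\lambda_c\sim k$ and $\gamma_c\to1$ at infinity. The matrix $P_c$ is symmetric and unimodular. It satisfies $A(c)P_c=-i\lambda_cP_c\sigma_3$, and $P_{c,-}=P_{c,+}\,i\sigma_1$ on the cut. We write $\lambda^\pm=\lambda_{c_\pm}$.

Let $\Phi_0(x;k)$ solve $\Phi_0'=A(q_0)\Phi_0$ with $\Phi_0(0;k)=I$. The Jost matrices $F^\pm=(F^\pm_1,F^\pm_2)$ are defined for real $k$ by

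$$\Phi_0(x;k)F^\pm(k)=(P_{c_\pm}+o(1))e^{-i\lambda^\pm x\sigma_3},\qquad x\to\pm\infty.$$

**Lemma 2.1.** *In an $\varepsilon$-neighbourhood of $\Sigma$ we have $F^\pm=N^\pm P_{c_\pm}$, where $N^\pm$ is analytic, symmetric and unimodular. There $F^\pm\to I$ as $k\to\infty$, and $F^\pm=I+O(1/k)$ on $\mathbb R$. The columns $F_1^-$ and $F_2^+$ extend analytically to $\mathbb C_+\setminus\Sigma$, with the same limits at infinity.*

*Proof.* The matrix $X=e^{-xA(c_\pm)}\Phi_0$ solves

$$X'=(q_0-c_\pm)e^{-xA(c_\pm)}Je^{xA(c_\pm)}X.$$

The coefficient is traceless, symmetric and entire in $k$. It is integrable at $\pm\infty$, locally uniformly on the set $|\operatorname{Im}\lambda^\pm|<\sigma$. Since $\sigma>\ell$, this set contains an $\varepsilon$-neighbourhood of $\Sigma$. Take $N^\pm=\lim_{x\to\pm\infty}X^{-1}$.

With $P=P_{c_+}$ and $\lambda=\lambda^+$, the vector $u=P^{-1}\Phi_0F_2^+e^{-i\lambda x}$ solves

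$$u(x)=e_2-\int_x^\infty\operatorname{diag}(e^{2i\lambda(s-x)},1)\,(q_0(s)-c_+)\,P^{-1}JP\,u(s)\,ds.$$

The Neumann series converges for $\operatorname{Im}\lambda\ge-\sigma$. Since $P^{-1}JP=J+O(1/k)$, the Riemann–Lebesgue lemma gives $u\to e_2$. For real $k$, integration by parts against $dq_0$ gives $u=e_2+O(1/k)$. The column $F_1^-$ is treated in the same way, and the other two follow by symmetry. ∎

### 2.2. Direct scattering

Near $\Sigma$, write

$$(F^+)^{-1}F^-=\begin{pmatrix}a&\tilde b\\ b&\tilde a\end{pmatrix}.\tag{2.3}$$

Then $a=\det(F_1^-,F_2^+)$ is analytic in $\mathbb C_+\setminus\Sigma$ and tends to $1$ at infinity. By symmetry, $a_-=\overline{a_+}$.

**Lemma 2.2.** *The values $a_\pm(iy)$ are nonzero for $0\le y<c_-$, $y\ne c_+$. The function $a$ has no zeros near $\Sigma$, and finitely many zeros in all.*

*Proof.* At $k=iy$ the matrices $N^\pm$ are real and unimodular. They therefore preserve the sign of the imaginary part of the slope of a vector. On the right side of its cut, $\gamma_c^2\in-i(0,\infty)$.

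The first column of $P_{c_-}$ has slope $(\gamma_{c_-}^2-1)/(\gamma_{c_-}^2+1)$, which lies in the lower half-plane. The second column of $P_{c_+}$ has slope $(\gamma_{c_+}^2+1)/(\gamma_{c_+}^2-1)$. This lies in the upper half-plane if $y<c_+$, and is real or infinite if $y>c_+$. Hence $F_1^-$ and $F_2^+$ are not parallel. Assumption 1.2 covers the rest of $\Sigma$. ∎

Put $M_0=(F_1^-/a,\,F_2^+)$ in $\mathbb C_+$, and extend it to a symmetric function. At a zero $\kappa$ of $a$, the norming constant $\nu\neq0$ is defined by

$$\operatorname{Res}_\kappa(F_1^-/a)=i\nu F_2^+(\kappa).\tag{2.4}$$

It is real when $\kappa$ is imaginary.

### 2.3. The Riemann–Hilbert problem

Let $\theta=kx+4k^3t$. The usual RH problem asks that $Me^{-i\theta\sigma_3}$ have the same jumps and residue conditions as $M_0$. Equivalently, $Me^{-i\theta\sigma_3}M_0^{-1}$ must be entire. We take this form as the definition.

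**Proposition 2.3.** *For $t\ge0$ there is a unique entire matrix $\Phi(x,t;k)$ such that*

$$M:=\Phi M_0e^{i\theta\sigma_3}\to I\qquad(k\to\infty).$$

*For $t>0$, the function $q=2i\lim_{k\to i\infty}kM_{12}$ is a smooth real solution of the MKdV equation. As $t\downarrow0$, $\int_0^xq(s,t)\,ds\to\int_0^xq_0(s)\,ds$ locally uniformly.*

*Proof.* Liouville's theorem gives $\det\Phi=1$ and uniqueness, and hence symmetry. At $t=0$ the solution is $\Phi_0$.

Take as unknown $M$ outside a large circle and $\Phi$ inside it. This gives an RH problem on the circle and two real rays, whose jumps are compatible at the two nodes. Orient both semicircles from left to right. By (2.2), the jump $\mathcal J$ satisfies $\mathcal J(\bar k)^*=\mathcal J(k)$ on the circle and is positive definite on the rays. A problem with these properties is uniquely solvable in $L^2$ [Z, Theorem 9.3].

For $t>0$, replace $M_0$ by $F^+$ in thin strips around the rays. The jumps move off the axis and decay like $e^{-Ctk^2}$. The solution is therefore smooth in $(x,t)$ and has a full expansion in $1/k$. By Liouville's theorem, $\Phi_x\Phi^{-1}$ and $\Phi_t\Phi^{-1}$ are polynomials in $k$, and the expansion identifies them with the matrices in (2.1), as in [ZS].

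Finally, $\mathcal J-I$ is continuous in $(x,t)$ up to $t=0$, with values in $L^2\cap L^\infty$. Hence $\Phi(x,t;0)\Phi(0,t;0)^{-1}=\exp(J\int_0^xq)$ is continuous up to $t=0$. ∎

## 3. Model problems

### 3.1. The periodic travelling wave

Let $R$ and $\mathcal S$ be as in region (b), and call $(-d^2,-c_+^2)$ the *gap*. Then $R_+<0$ inside $L$, $R=i|R|$ on the gap, and $R_+>0$ on $(-c_+^2,\infty)$. Define

$$p=\int_{-c_-^2}^z\frac{(s+b_0)\,ds}{2R(s)}.\tag{3.1}$$

On the gap, substitute $s=-c_+^2-(d^2-c_+^2)\sin^2\vartheta$. This gives

$$\int_{\rm gap}\frac{ds}{|R|}=\frac{2K}{\ell},\qquad \int_{\rm gap}dp=0.$$

Hence $p_+=-p_-$ is real on $\mathcal S$, and $p_--p_+$ equals a real constant $U$ on the gap. So $p$ extends to an odd function of $k$, with $p=k+O(1/k)$. Cauchy's formula for $p/R\sim1/z$ gives

$$1=\frac{U}{2\pi i}\int_{\rm gap}\frac{ds}R,\qquad\text{that is,}\qquad U=-\frac{\pi\ell}K.$$

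Let $Q(y)$ be the right side of (1.5), with $\ell y+K$ as the argument of $\operatorname{cn}$. It satisfies $Q'^2=-\prod_{j=1}^4(Q-r_j)$, where the roots are

$$-c_+-d-c_-,\qquad c_++d-c_-,\qquad c_+-d+c_-,\qquad -c_++d+c_-.$$

Therefore

$$Q''=\mathcal VQ-2Q^3-4c_+dc_-,\qquad Q(0)=c_+-d+c_-,\qquad Q'(0)=0.\tag{3.2}$$

**Lemma 3.1.** *For each real $y$ there is a symmetric unimodular matrix $P(y;k)$, analytic off $[-ic_-,ic_-]$, with the following properties.*

1. *On the segment, $P_-=P_+\,i\sigma_1$ where $k^2\in\mathcal S$, and $P_-=P_+e^{iUy\sigma_3}$ where $k^2$ is in the gap.*
2. *$P$ has at most fourth root singularities at $\pm ic_\pm$ and $\pm id$.*
3. *$P=I+O(1/k)$ and $2i\lim kP_{21}=Q(y)$.*

*Away from the singular points, $P$ is bounded uniformly in $y$ and locally uniformly in $d$.*

*Proof.* Let $\Phi_Q(y;k)$ solve $\Phi_Q'=A(Q)\Phi_Q$ with $\Phi_Q(0;k)=I$. Put $\gamma=\gamma_{c_-}\gamma_{c_+}/\gamma_d$, and define

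$$P=\Phi_Q\,e^{\sigma_1\log\gamma}\,e^{iyp\sigma_3}.$$

The matrix $\Phi_Q$ is entire. The function $\gamma$ satisfies $\gamma_-=i\gamma_+$ where $k^2\in\mathcal S$, and has no jump on the gaps. This gives properties 1 and 2.

For property 3, consider

$$\mathcal L(y)=\Big(k^3+\frac{\mathcal V-2Q^2}{4}k\Big)\sigma_3+i(Qk^2+c_+dc_-)J-\frac k2Q'\sigma_1.$$

By (3.2), $\mathcal L'=[A(Q),\mathcal L]$. Expanding $R\gamma^{\pm2}=(k\mp ic_-)(k\pm id)(k\mp ic_+)$ shows that $\mathcal L(0)=Re^{2\sigma_1\log\gamma}\sigma_3$. Hence $\mathcal LP=RP\sigma_3$ for every $y$, and in particular

$$\frac{P_{21}}{P_{11}}=\frac{\mathcal L_{21}}{R+\mathcal L_{11}}=\frac{Q}{2ik}+O(k^{-2}).$$

The differential equation now gives

$$\partial_y\log P_{11}=i(p-k)+Q\,P_{21}/P_{11}=O(1/k).$$

Thus $P_{11}=1+O(1/k)$. The second column follows by symmetry.

By Liouville's theorem, properties 1–3 determine $P$. So $P$ is periodic in $y$, and the bounds follow by compactness. ∎

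### 3.2. Adding a soliton or a breather

Let $\kappa\in\mathbb C_+$ and $\mathcal K=\{\pm\kappa,\pm\bar\kappa\}$. Let $n\in\mathbb C$, with $n$ real if $\kappa$ is imaginary. Near $\kappa$ put

$$\Lambda_n=\begin{pmatrix}1&0\\ \frac{in}{k-\kappa}&1\end{pmatrix},$$

and extend $\Lambda_n$ by symmetry to a neighbourhood of $\mathcal K$.

**Lemma 3.2.** *Let $P$ be symmetric, unimodular and analytic near $\mathcal K$. There is a unique rational matrix $G$, with $G(\infty)=I$ and at most simple poles in $\mathcal K$, such that $GP\Lambda_n^{-1}$ is analytic on $\mathcal K$. It is symmetric and unimodular. Away from $\mathcal K$ it is bounded independently of $P$ and $n$.*

*Proof.* At $\kappa$, the second column of $GP$ must be regular, and the residue of the first column must equal $in$ times the second. With the corresponding conditions at the other points, this is a square linear system for the residues of $G$.

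Let $G$ solve this system, or the homogeneous one in which $G(\infty)=0$. By (2.2) for $P$ and $\Lambda_n$, the rational function $G(k)G(\bar k)^*$ has no poles, so it is constant. In the homogeneous case it vanishes. Then $G=0$ on $\mathbb R$, and unique solvability follows.

In the inhomogeneous case, $G$ is unitary on $\mathbb R$. The polynomial $G(k)\prod_{\kappa'\in\mathcal K}(k-\kappa')$ has degree at most four and is bounded on $[0,1]$ in terms of $\kappa$ alone. So its coefficients are bounded too. Symmetry follows from uniqueness, and $\det G=1$ from Liouville's theorem. ∎

In region (b), take

$$P=P(x-\mathcal Vt+y_0;k),\qquad\kappa=\kappa_j,\qquad n=\hat\nu_je^{2itg(\kappa_j)},$$

with $g$ as in (4.1). We define $q_{\rm be}=2i\lim k(GP)_{21}$. The matrix $GP$ solves the model RH problem by which $q_{\rm be}$ is defined in [GM].

### 3.3. Solitons and breathers on a constant background

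**Lemma 3.3.** *Let $P=P_c$ and $n=\nu\exp\big(2i\chi(x+(4\chi^2-6c^2)t)\big)$. Then $\hat q=2i\lim k(GP)_{21}$ equals (1.3) if $\kappa$ is imaginary, and (1.4) if $\operatorname{Re}\kappa>0$.*

*Proof.* Write $\lambda=\lambda_c$ and $(u_1,u_2)=(1,i)P_c$. The eigenvalue equation for $P_c$ gives

$$k(1,-i)P_c=\big((\lambda-c)u_1,\,-(\lambda+c)u_2\big),\qquad u_2=\frac{i(\lambda-c)}{k}u_1.$$

By symmetry, $(1,i)G=f_0\,(1,i)+kf_1\,(1,-i)$, where $f_0$ and $f_1$ are rational in $k^2$. Hence

$$(1,i)GP_c=\big(u_1f(-\lambda),\,u_2f(\lambda)\big),$$

where $f=f_0-(\lambda+c)f_1$ is rational in $\lambda$ and $f(\infty)=1$.

Put $(\lambda_1,n_1)=(\chi,n)$ and, for a breather, $(\lambda_2,n_2)=(-\bar\chi,\bar n)$. Since $d\lambda/dk=k/\lambda$, the residue conditions become

$$f(\lambda)=1+\sum_j\frac{\omega_jf(\lambda_j)}{\lambda+\lambda_j},\qquad\omega_j=n_j\frac{\lambda_j-c}{\lambda_j}.$$

Let $\tau=\det\big(\delta_{jl}-\omega_l/(\lambda_j+\lambda_l)\big)$. Since $\partial_x\omega_j=2i\lambda_j\omega_j$, Jacobi's formula gives $\partial_x\log\tau=-i\sum_j\omega_jf(\lambda_j)$. This holds off the isolated zeros of $\tau$, which suffices by continuity.

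By symmetry, the coefficient of $1/k$ in $GP_c$ is purely imaginary. So the coefficient of $1/k$ in $u_1f(-\lambda)$ has real part $\hat q/2$. As $u_1=1+c/(2k)+O(k^{-2})$, we obtain

$$\hat q=c+2\partial_x\arg\tau.$$

For a soliton, $\tau=1+\operatorname{sgn}(\nu)e^{-2\chi_2Z-x_*}(i\chi_2-c)/|\kappa|$, which gives (1.3). For a breather,

$$\tau=1+c\operatorname{Re}\frac n{\chi^2}-i\operatorname{Im}\frac n\chi+\frac{\chi_1^2|n|^2}{4|\chi|^4\chi_2^2}\big(|\chi|^2-c^2+2ic\chi_2\big).$$

Here $|n|=\rho$ and $\arg(in/\chi)=\varphi$. The real and imaginary parts of $|\chi|^2\tau/\rho$ are the denominator and numerator in (1.4). ∎

## 4. Large time asymptotics: the common construction and proof of Theorem 1.3, part (a)

From now on, constants are independent of $x$ and $t$ in the ranges of the theorem.

### 4.1. The scalar functions $g$ and $T$

Take $c=c_+$ in region (a) and $c=c_-$ in region (c), and define

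$$g=4\lambda_c^3+(v-6c^2)\lambda_c\quad\text{in (a) and (c)},\qquad g=4R+(v-\mathcal V)p\quad\text{in (b)}.\tag{4.1}$$

The function $g$ is odd in $k$, and $tg=\theta+O(1/k)$. On $\mathcal S$, $g_+=-g_-$ is real. In regions (a) and (c),

$$\operatorname{Im}g=\operatorname{Im}\lambda_c\,\big(v-6c^2+12(\operatorname{Re}\lambda_c)^2-4(\operatorname{Im}\lambda_c)^2\big).\tag{4.2}$$

**Lemma 4.1.**

1. *The right side of (1.6) increases strictly from $v_-$ to $v_+$ as $d$ runs through $(c_+,c_-)$.*
2. *The derivative $dg_+/dz$ is negative inside $L$ and positive inside $\mathcal S\setminus L$. On $(-c_-^2,\infty)\setminus\mathcal S$ we have $\operatorname{Im}g>0$.*
3. *For $k\in\mathbb C_+\setminus\Sigma$, $\operatorname{Im}g(k)$ increases strictly with $v$, from $-\infty$ to $+\infty$.*

*Proof.* Fix $d$, and define $v$ by (1.6). That equation says that the quadratic polynomial

$$R\frac{dg}{dz}=2\frac{d(R^2)}{dz}+\frac12(v-\mathcal V)(z+b_0)$$

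vanishes at $z=-d^2$. Comparing coefficients, we get

$$\frac{dg}{dz}=\frac{6(z+d^2)(z+\mu)}R,\qquad v=12\mu+6(d^2-c_+^2-c_-^2).\tag{4.3}$$

Since $\int_{\rm gap}dg=0$, we have $\mu=c_+^2+(d^2-c_+^2)\langle\sin^2\vartheta\rangle$. The mean is taken over $(0,\pi/2)$ with weight $\cos^2\vartheta\,(1-m^2\sin^2\vartheta)^{-1/2}$. Raising $m$ multiplies this weight by an increasing function of $\vartheta$, so the mean increases. At $m=1$ it equals $1/3$. This proves 1.

In region (b), statement 2 follows from (4.3) and $c_+^2<\mu<d^2$. In the other regions it follows directly from (4.1).

For 3, let $v<v'$. Then $\mathcal S_{v'}\subset\mathcal S_v$, so $\operatorname{Im}(g_{v'}-g_v)$ is harmonic off $\mathcal S_v$. By 2, it is nonnegative on $\mathcal S_v$. At infinity it equals $(v'-v)\operatorname{Im}k+o(1)$. It is therefore positive, by the minimum principle. The limits follow from (4.2). ∎

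The *speed* $V_j$ is the value of $v$ at which $\operatorname{Im}g(\kappa_j)$ changes sign. In regions (a) and (c) it is given by (1.2). An imaginary zero lies above $ic_-$, so its speed exceeds $v_+$. Since $\delta$ is small, such a zero is resonant only in region (a).

By Lemma 4.1(3), there are fixed small discs about the zeros on which

$$\operatorname{Im}g\le-1/C\quad\text{(fast zeros)},\qquad\operatorname{Im}g\ge1/C\quad\text{(slow zeros)}.\tag{4.4}$$

**Lemma 4.2.** *The function $T$ satisfies $T(k)=\overline{T(-\bar k)}=1/T(-k)$ and $T=1+O(1/k)$. Moreover,*

$$T_+T_-=1\ \text{ on }\mathcal S\setminus L,\qquad(aT)_+(aT)_-=1\ \text{ on }L.\tag{4.5}$$

*In region (b), $T_+/T_-=e^{iUy_0}$ on the gap. The functions $T^{\pm1}$ are bounded near $\mathcal S\setminus L$, and $(aT)^{\pm1}$ are bounded near $L$. Outside fixed neighbourhoods of $\pm ic_\pm$, $(T/\widetilde T)^{\pm1}$ is bounded uniformly in $v$.*

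*Proof.* The function $h$ is real and compactly supported. It is piecewise Hölder continuous, apart from logarithmic singularities at the points $-c_\pm^2$ that belong to $L$. Plemelj's formula gives $H_++H_-=h$ on $\mathcal S$. In region (b), $H=iy_0k+O(1/k)$, and otherwise $H=O(1/k)$. The stated identities follow.

The function $\log|T/\widetilde T|$ is harmonic in $\mathbb C\setminus\mathcal S$, vanishes at infinity, and has boundary values $h/2$. At the finitely many exceptional points it grows at most like a power of a logarithm. By the Phragmén–Lindelöf principle, it is the Poisson integral of $h/2$.

This gives the bounds on $T$. They are uniform because $|h|\le C+\big|\log|a|^2\big|$ for all $v$, and $d$ stays in a compact subset of $(c_+,c_-)$. Finally, $\log|aT|$ vanishes on $L$ and has the same logarithmic growth, so it is bounded near $L$. ∎

### 4.2. Approximation of the entire matrix

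Let $P=P_c$ in regions (a) and (c), and $P=P(x-\mathcal Vt+y_0;k)$ in region (b). If $\kappa_j$ is resonant, take $G$ from Lemma 3.2 with $n=\hat\nu_je^{2itg(\kappa_j)}$. Otherwise take $G=I$. By Section 3,

$$q_{\rm mod}:=2i\lim k(GP)_{21}=2i\lim k(GP)_{12}$$

is, in every case, the leading term stated in Theorem 1.3. Put

$$Y=GP\,e^{-itg\sigma_3}T^{\sigma_3}.$$

This matrix is symmetric. In region (b) it has no jump on the gap, because the three jumps cancel:

$$U(x-\mathcal Vt+y_0)-t(v-\mathcal V)U-Uy_0=0.$$

In regions (b) and (c), let $\mathcal U$ be a small disc of fixed radius about the point $k_0=\sqrt{z_0}$, taken on the positive real or imaginary axis. The conditions involving $\delta_1$ keep $k_0$ away from $0$ and $ic_\pm$.

Let $\Omega_L$ and $\Omega_R$ be the $\varepsilon$-neighbourhoods of $\{k\in\Sigma:k^2\in L\}$ and of the rest of $\Sigma$, with $\pm\mathcal U$ removed. They are disjoint when $\varepsilon$ is much smaller than the radius of $\mathcal U$. For small $\varepsilon$, on the parts of their boundaries in $\mathbb C_+\setminus\overline{\mathcal U}$,

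$$\operatorname{Im}g\le-(1+|k|)/C\ \text{ on }\partial\Omega_L,\qquad\operatorname{Im}g\ge(1+|k|)/C\ \text{ on }\partial\Omega_R.\tag{4.6}$$

In regions (a) and (c), this follows from (4.2). In region (b), it follows from Lemma 4.1(2), the Cauchy–Riemann equations and $g\sim4k^3$. At $ic_\pm$ one uses $\lambda^\pm$ as the local variable.

In $\mathbb C_+\setminus\mathcal U$ we write $M_0=F\Lambda$, with $F$ and $\Lambda$ given by the table. The first two rows follow from (2.3).

| Domain | $F$ | $\Lambda$ |
|---|---|---|
| $\Omega_R$ | $F^+$ | $\begin{pmatrix}1&0\\ b/a&1\end{pmatrix}$ |
| $\Omega_L$ | $F^-a^{-\sigma_3}$ | $\begin{pmatrix}1&-a\tilde b\\0&1\end{pmatrix}$ |
| disc about a slow zero $\kappa$ | $M_0\Lambda^{-1}$ | $\begin{pmatrix}1&0\\ i\nu/(k-\kappa)&1\end{pmatrix}$ |
| disc about a fast zero $\kappa$ | $M_0\Lambda^{-1}$ | $\begin{pmatrix}1&(k-\kappa)/(i\nu)\\0&1\end{pmatrix}$ |
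| elsewhere | $M_0$ | $I$ |

Extend $F$ to the lower half-plane by symmetry. Outside $\pm\mathcal U$, our approximation of $\Phi$ is

$$\mathcal A=YF^{-1}.\tag{4.7}$$

**Lemma 4.3.** *The matrix $\mathcal A$ is analytic and unimodular in each of these domains. In particular, it has no jump on $\Sigma$ and no poles.*

*Proof.* In $\Omega_R$ and $\Omega_L$ we have $\mathcal A=GP\,\Theta^{\sigma_3}(F^\pm)^{-1}$, with $\Theta=Te^{-itg}$ and $\Theta=aTe^{-itg}$ respectively. Here $\Theta$ is extended by $\Theta(-k)=1/\Theta(k)$. By (4.5), $\Theta_+\Theta_-=1$ on $\mathcal S$.

On the real $k$-axis, this identity says that $\Theta$ has no jump, and $P$ and $F^\pm$ have none either. On the imaginary axis with $k^2\in\mathcal S$, both $P$ and $F^\pm$ jump by $i\sigma_1$, while $\Theta$ is inverted. These changes cancel. On the rest of the segment, $Y$ and $F^+$ have no jump. At $0$ and $\pm ic_\pm$, Lemma 4.2 shows that $\mathcal A$ has at most an inverse square root singularity, which is removable.

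We check the zeros of $a$ using (2.4). At a slow zero, $F$ is analytic. At a fast zero, the first column of $F$ has a simple pole and the second column vanishes. Since $T$ has a simple pole there, $FT^{-\sigma_3}$ is analytic. At a resonant zero, both $GP$ and $M_0T^{-\sigma_3}e^{itg\sigma_3}$ equal an analytic unimodular matrix times $\Lambda_n$. ∎

In Section 5 we define $\mathcal A$ in $\mathcal U$ as an analytic invertible matrix, and in $-\mathcal U$ by $\mathcal A(-k)=J\mathcal A(k)J^{-1}$.

### 4.3. The error term

Let $\Gamma$ be the union of the boundaries of the domains above, including $\pm\partial\mathcal U$. On $\Gamma$ put

$$W=\mathcal A_{\rm in}\mathcal A_{\rm out}^{-1}-I.$$

Here "in" refers to the disc or neighbourhood being bounded, with $\pm\mathcal U$ taking precedence.

Off $\pm\partial\mathcal U$, we have $W=Y(\Lambda-I)Y^{-1}$ in $\mathbb C_+$. The only nonzero entry of $(GP)^{-1}W\,GP$ is either $\Lambda_{21}T^{-2}e^{2itg}$ or $\Lambda_{12}T^2e^{-2itg}$. The matrices $(GP)^{\pm1}$ are bounded on $\Gamma$ by Lemmas 3.1 and 3.2. So (4.4), (4.6) and symmetry give

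$$\|W\|_{L^1\cap L^\infty(\Gamma\setminus\pm\partial\mathcal U)}=O(e^{-Ct}).\tag{4.8}$$

**Lemma 4.4.** *If $\|W\|_{L^\infty(\Gamma)}$ is small enough, then*

$$|q-q_{\rm mod}|\le C\Big(\Big|\int_\Gamma W\,dk\Big|+\|W\|_{L^2(\Gamma)}^2\Big).$$

*Proof.* The matrix $\mathcal E=\Phi\mathcal A^{-1}$ is analytic off $\Gamma$. It tends to $I$ at infinity, by Proposition 2.3 and because $be^{2itg}/a\to0$ in $\Omega_R\cap\mathbb C_+$. Since $\mathcal E_{\rm out}=\mathcal E_{\rm in}(I+W)$, we have

$$\mathcal E(k)=I-\frac1{2\pi i}\int_\Gamma\frac{\mathcal E_{\rm in}(s)W(s)}{s-k}\,ds,$$

where "in" lies to the left of $\Gamma$.

The contour consists of a bounded number of segments, rays and circular arcs. On such contours the Cauchy operator is uniformly bounded in $L^2$ [D]. Hence $\|\mathcal E_{\rm in}-I\|_2\le C\|W\|_2$, and

$$\lim_{k\to i\infty}k(\mathcal E-I)=\frac1{2\pi i}\int_\Gamma W\,dk+O(\|W\|_2^2).$$

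Finally, $M=\mathcal EGP\,e^{i(\theta-tg)\sigma_3}T^{\sigma_3}$ near $i\infty$. The last two factors are diagonal and tend to $I$, so $q-q_{\rm mod}=2i\lim k\mathcal E_{12}$. ∎

In region (a) there is no disc $\mathcal U$. Thus (4.8) and Lemma 4.4 prove part (a).

## 5. Large time asymptotics: proof of Theorem 1.3, parts (b) and (c)

It remains to define $\mathcal A$ in $\mathcal U$. In both regions we find special functions that satisfy the same linear relations as the Jost vectors, and we map one family to the other. The formulas used for Airy and parabolic cylinder functions are in [DLMF, Chapters 9 and 12].

### 5.1. Dispersive shock wave region: part (b)

Here $k_0=id$, and $F^+$ is analytic in $\mathcal U$. The restrictions of $F^-$ and $a$ to the halves $\pm\operatorname{Re}k>0$ continue analytically to $\mathcal U$. Denote these continuations by $F^-_\pm$ and $a_\pm$. Then $F^-_{2,\pm}=\mp iF^-_{1,\mp}$.

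Let $a_*=\sqrt{a_+a_-}$, positive on the imaginary axis, and put

$$u_\pm=\frac{a_*}{a_\pm}F^-_{1,\pm},\qquad u_0=\frac{F_2^+}{a_*}.$$

Since $\det(u_\pm,u_0)=1$ and $\det(u_+,u_-)=i$, we have $u_--u_+=iu_0$. On the $\pm$ half of $\partial\mathcal U$, the matrix $Fa_*^{\sigma_3}$ equals

- $(u_\pm,\,\mp iu_\mp)$ on the arc bordering $\Omega_L$;
- $(u_\pm+O(1)u_0,\,u_0)$ on the arc bordering $\Omega_R$;
- $(u_\pm,\,u_0)$ on the remaining arc.

Define $\zeta$ in the $\pm$ half of $\mathcal U$ by

$$\tfrac23\zeta^{3/2}=-it\big(g-g_\pm(id)\big).$$

By (4.3), $t^{-2/3}\zeta$ is a conformal coordinate. It is positive on the gap and maps the right half of $\mathcal U$ into the upper half-plane. The vectors

$$\psi_0=\sqrt{2\pi}\binom{1}{\partial_\zeta}\operatorname{Ai}(\zeta),\qquad\psi_\pm=\sqrt{2\pi}\,e^{\mp i\pi/6}\binom1{\partial_\zeta}\operatorname{Ai}(e^{\mp2\pi i/3}\zeta)$$

satisfy $\psi_--\psi_+=i\psi_0$. So there is an analytic invertible matrix $\Psi$ in $\mathcal U$ with $\Psi u_0=\psi_0$ and $\Psi u_\pm=\psi_\pm$.

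On closed subsectors of $|\arg\zeta|<\pi$,

$$\operatorname{Ai}(\zeta)=\frac{\zeta^{-1/4}}{2\sqrt\pi}e^{-\frac23\zeta^{3/2}}\big(1+O(\zeta^{-3/2})\big),$$

and this expansion may be differentiated. The term $O(1)\psi_0$ is exponentially small on the arc where it occurs. Hence, on all of $\partial\mathcal U$,

$$\Psi Fa_*^{\sigma_3}=\mathcal N\big(I+O(t^{-1})\big)e^{\frac23\zeta^{3/2}\sigma_3},\qquad\mathcal N=\frac{\zeta^{-\sigma_3/4}}{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.\tag{5.1}$$

Put $\phi=a_*Te^{-itg_\pm(id)}$ in the $\pm$ half. Then $\phi^{\pm1}$ is bounded, and

$$Ya_*^{\sigma_3}=GP\phi^{\sigma_3}e^{\frac23\zeta^{3/2}\sigma_3}.$$

It follows that $GP\phi^{\sigma_3}$ has no jump on the gap. On $L$ we have $\phi_+\phi_-=1$ by (4.5), so $GP\phi^{\sigma_3}$ jumps by $i\sigma_1$ there, as does $\mathcal N$.

The matrix $\mathcal B=GP\phi^{\sigma_3}\mathcal N^{-1}$ therefore has no jump. Its singularity at $k_0$ is at most an inverse square root, so it is analytic and invertible. Define $\mathcal A=\mathcal B\Psi$ in $\mathcal U$. By (5.1), on $\partial\mathcal U$,

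$$I+W=GP\phi^{\sigma_3}\big(I+O(t^{-1})\big)\big(GP\phi^{\sigma_3}\big)^{-1}=I+O(t^{-1}).$$

Together with (4.8) and Lemma 4.4, this proves part (b).

### 5.2. Left constant region: part (c)

Now $k_0$ is real or lies in $i(0,c_+)$. Let $\mathcal U_+$ be the half of $\mathcal U$ in the first quadrant, and let $\mathcal U_-$ be the other half. Continue $F^\pm$, $P$, $g$ and the entries of (2.3) analytically from $\mathcal U_+$ to $\mathcal U$.

If $k_0$ is imaginary, multiply both $Y$ and $F$ on the right by $(i\sigma_1)^{-1}$ on the side of $\mathcal U_-$, and rename $1/T$ as $T$ there. This does not change $YF^{-1}$, and it makes the two cases identical.

In both cases, $Y=GPe^{-itg\sigma_3}T^{\sigma_3}$ with $G$, $P$ and $g$ analytic in $\mathcal U$. On the diameter, $a\tilde a=|a|^2>0$. By (4.5), $T$ is analytic except on the half-diameter $z<z_0$. There its limit from $\mathcal U_+$ is $1/(a\tilde a)$ times its limit from $\mathcal U_-$.

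Put $r=b/a$ and $\tilde r=\tilde b/\tilde a$, and set

$$u_{-2}=F_2^-/\tilde a,\qquad u_{-1}=F_1^+,\qquad u_0=F_2^+,\qquad u_1=F_1^-/a.$$

By (2.3),

$$u_1=u_{-1}+ru_0,\qquad u_{-2}=u_0+\tilde ru_{-1}.\tag{5.2}$$

Going anticlockwise round $\partial\mathcal U$ from the end of the half-diameter $z<z_0$, the matrix $F$ equals in turn

$$(a\tilde a\,u_1,u_{-2}),\quad(u_{-1},u_{-2}),\quad(u_{-1},u_0),\quad(u_1,u_0),\quad(u_1,a\tilde a\,u_{-2}).\tag{5.3}$$

With $\lambda=\lambda^-$ and $\lambda_0=\lambda(k_0)$, let

$$\zeta=4e^{-i\pi/4}\sqrt{t(\lambda+2\lambda_0)}\,(\lambda-\lambda_0),\qquad-\tfrac{5\pi}4<\arg\zeta<\tfrac{3\pi}4.$$

Then $\zeta^2/4=-it(g-g(k_0))$. Also $|\zeta|\asymp\hat t^{1/2}|k-k_0|$, where $\hat t=t(1+|k_0|)$.

Define analytic functions of $k$ by

$$\alpha=\frac{\log(a\tilde a)}{2\pi i},\qquad\beta=\frac{\tilde re^{i\pi\alpha}\Gamma(1-\alpha)}{\sqrt{2\pi}},\qquad\tilde\beta=\frac{ir\,\Gamma(1+\alpha)}{\sqrt{2\pi}},$$

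with the logarithm real on the diameter. Since $\alpha(k_0)$ is imaginary, we may take $\mathcal U$ so small that $|\operatorname{Re}\alpha|\le1/8$. The radius can be chosen independently of $v$, because $F^\pm\to I$ at infinity. The identity $1-r\tilde r=e^{-2\pi i\alpha}$ gives $\beta\tilde\beta=-\alpha$.

In terms of parabolic cylinder functions, put

$$\psi_0=\binom{-\beta D_{\alpha-1}(\zeta)}{D_\alpha(\zeta)},\qquad\psi_{-2}=e^{-i\pi\alpha}\binom{\beta D_{\alpha-1}(-\zeta)}{D_\alpha(-\zeta)},$$

$$\psi_{\pm1}=e^{\mp i\pi\alpha/2}\binom{D_{-\alpha}(\mp i\zeta)}{\mp i\tilde\beta D_{-\alpha-1}(\mp i\zeta)}.$$

We have $D_\alpha'=\alpha D_{\alpha-1}-\frac\zeta2D_\alpha=\frac\zeta2D_\alpha-D_{\alpha+1}$. So, for fixed parameters, all four vectors solve

$$\partial_\zeta\psi=\begin{pmatrix}\zeta/2&\beta\\\tilde\beta&-\zeta/2\end{pmatrix}\psi.$$

They also satisfy (5.2). Indeed, the connection formula

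$$D_\alpha(\zeta)=\frac{\Gamma(1+\alpha)}{\sqrt{2\pi}}\Big(e^{i\pi\alpha/2}D_{-\alpha-1}(i\zeta)+e^{-i\pi\alpha/2}D_{-\alpha-1}(-i\zeta)\Big)$$

is the second component of the first relation. With $(\alpha,\zeta)$ replaced by $(-\alpha,i\zeta)$, it gives the first component of the second. The other components follow from the differential equation when $r\tilde r\ne0$, and by continuity in general.

Thus there is an analytic matrix $\Psi$ in $\mathcal U$ with $\Psi u_j=\psi_j$ for all four indices.

On closed subsectors of $|\arg\zeta|<3\pi/4$, and locally uniformly in $\alpha$,

$$D_\alpha(\zeta)=\zeta^\alpha e^{-\zeta^2/4}\big(1+O(\zeta^{-2})\big).$$

This gives $\det\Psi=1$, since the Wronskian is constant. It also describes $\psi_j$ for $|\arg\zeta-j\pi/2|<3\pi/4$. On the first and last arcs in (5.3), the argument must be shifted by $2\pi$ for one column, and the factor $a\tilde a=e^{2\pi i\alpha}$ compensates for the shift. Hence, on all of $\partial\mathcal U$,

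$$\Psi F=\Big(I+\frac{\Xi}{\zeta}+O(\hat t^{-1})\Big)\zeta^{-\alpha\sigma_3}e^{\zeta^2\sigma_3/4},\qquad\Xi=\begin{pmatrix}0&-\beta\\\tilde\beta&0\end{pmatrix}.\tag{5.4}$$

Put $\phi=T\zeta^\alpha e^{-itg(k_0)}$. The jumps of $T$ and $\zeta^\alpha$ cancel, and $|\phi|\asymp|\zeta|^{\operatorname{Re}\alpha}$ by Lemma 4.2. Since $\operatorname{Re}\alpha=O(k-k_0)$, the function $\phi$ is analytic and nonzero in $\mathcal U$.

So $\mathcal B=GP\phi^{\sigma_3}$ is analytic and unimodular. The matrices $\mathcal B^{\pm1}$ are $O(1)$ at $k_0$ and $O(\hat t^{1/16})$ on $\partial\mathcal U$. Define $\mathcal A=\mathcal B\Psi$ in $\mathcal U$. As $Y=\mathcal B\zeta^{-\alpha\sigma_3}e^{\zeta^2\sigma_3/4}$, formula (5.4) gives

$$W=\frac{\mathcal B\,\Xi\,\mathcal B^{-1}}{\zeta}+O(\hat t^{-7/8})=O(\hat t^{-3/8})\qquad\text{on }\partial\mathcal U.$$

The numerator is analytic in $\mathcal U$ and bounded at $k_0$. By the residue theorem,

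$$\oint_{\partial\mathcal U}W\,dk=O(\hat t^{-1/2}),\qquad\text{while}\qquad\|W\|^2_{L^2(\partial\mathcal U)}=O(\hat t^{-3/4}).$$

The same bounds hold on $-\partial\mathcal U$. Since $\hat t\ge t$, estimate (4.8) and Lemma 4.4 prove part (c). This completes the proof of Theorem 1.3. ∎

## References

[BM] D. Bilman, P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schrödinger equation, *Comm. Pure Appl. Math.* 72 (2019).

[D] G. David, Opérateurs intégraux singuliers sur certaines courbes du plan complexe, *Ann. Sci. École Norm. Sup.* 17 (1984).

[DKMVZ] P. Deift, T. Kriecherbauer, K. McLaughlin, S. Venakides, X. Zhou, Uniform asymptotics for polynomials orthogonal with respect to varying exponential weights and applications to universality questions in random matrix theory, *Comm. Pure Appl. Math.* 52 (1999).

[DLMF] *NIST Digital Library of Mathematical Functions.*

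[DVZ] P. Deift, S. Venakides, X. Zhou, The collisionless shock region for the long-time behavior of solutions of the KdV equation, *Comm. Pure Appl. Math.* 47 (1994).

[DZ] P. Deift, X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems. Asymptotics for the MKdV equation, *Ann. of Math.* 137 (1993).

[GGJMM] M. Girotti, T. Grava, R. Jenkins, K. McLaughlin, A. Minakov, Soliton versus the gas: Fredholm determinants, analysis, and the rapid oscillations behind the kinetic equation, arXiv:2205.02601.

[GM] T. Grava, A. Minakov, On the long-time asymptotic behavior of the modified Korteweg–de Vries equation with step-like initial data, *SIAM J. Math. Anal.* 52 (2020), 5892–5993; arXiv:1907.11859.

[GP] A. V. Gurevich, L. P. Pitaevskii, Decay of initial discontinuity in the Korteweg–de Vries equation, *JETP Lett.* 17 (1973).

[GT] K. Grunert, G. Teschl, Long-time asymptotics for the Korteweg–de Vries equation via nonlinear steepest descent, *Math. Phys. Anal. Geom.* 12 (2009).

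[I] A. R. Its, Asymptotics of solutions of the nonlinear Schrödinger equation and isomonodromic deformations of systems of linear differential equations, *Soviet Math. Dokl.* 24 (1981).

[K] K. K. Kozlowski, Riemann–Hilbert approach to the time-dependent generalized sine kernel, arXiv:1011.5897.

[KM1] V. Kotlyarov, A. Minakov, Riemann–Hilbert problem to the modified Korteweg–de Vries equation: long-time dynamics of the steplike initial data, *J. Math. Phys.* 51 (2010).

[KM2] V. Kotlyarov, A. Minakov, Step-initial function to the MKdV equation: hyper-elliptic long-time asymptotics of the solution, *J. Math. Phys. Anal. Geom.* 8 (2012), 38–62.

[KuM] A. Kuijlaars, M. Y. Mo, The global parametrix in the Riemann–Hilbert steepest descent analysis for orthogonal polynomials, *Comput. Methods Funct. Theory* 11 (2011).

[LS] L. Ling, X. Sun, Focusing mKdV equation: two-phase solutions and their stability analysis, arXiv:2510.12073.

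[MN] K. McLaughlin, P. Nabelek, A Riemann–Hilbert problem approach to periodic infinite gap Hill's operators and the Korteweg–de Vries equation, arXiv:1810.07818.

[N] S. P. Novikov, The periodic problem for the Korteweg–de Vries equation, *Funct. Anal. Appl.* 8 (1974).

[SW] G. Segal, G. Wilson, Loop groups and equations of KdV type, *Publ. Math. IHÉS* 61 (1985).

[Z] X. Zhou, The Riemann–Hilbert problem and inverse scattering, *SIAM J. Math. Anal.* 20 (1989).

[ZS] V. E. Zakharov, A. B. Shabat, Integration of nonlinear equations of mathematical physics by the method of inverse scattering. II, *Funct. Anal. Appl.* 13 (1979).
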